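\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Complexes Everywhere Theorem~\ref{thm:main}}
\newtheorem*{orbthm}{Orbifolding Theorem~\ref{thm:orbifold}}
\newtheorem*{thrthm}{Threshold Theorem~\ref{thm:threshold}}
\newtheorem*{excthm}{Exclusion Theorem~\ref{thm:exclusion}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\D{\mathcal D}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\X{\mathcal X}

\title{Which 3-manifolds are everywhere?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random group with $\ell$ relators of length $n$, at any density less than a half, virtually contains the fundamental group of every polygonal complex of bounded local complexity whose faces all have $m\ge Cn/\log(\ell n)$ sides. The bound on $m$ is sharp up to the constant. This proves a conjecture of Calegari and Wilton on orbifolded spines. It also shows that at positive density one can fix in advance the commensurability class of a hyperbolic 3-manifold subgroup with totally geodesic boundary. We prove that in the few relators model one cannot.
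\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A random group is chosen with no geometry in mind, and yet it is full of geometric subgroups. Calegari and Walker \cite{CWa} found closed surface groups in it. Calegari and Wilton \cite{CWi} found fundamental groups of compact hyperbolic 3-manifolds with totally geodesic boundary. Each of these constructions assembles a 2-complex from copies of a relator, by moves designed for one local model, and the manifold that comes out depends on the presentation.

This leaves two questions. Which local models occur? And can one name the 3-manifold, up to finite covers, before the group is chosen? We show that every local model occurs, and that the answer to the second question depends on the number of relators.

\subsection{Random groups}

Fix $k\ge2$ and $D<1/2$. Put $q=2k-1$, and take all logarithms to base $q$. Let $\ell=\ell(n)$ be any function with $1\le\ell\le q^{Dn}$. A \emph{random group} is
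$$G=\langle x_1,\dots,x_k\mid r_1,\dots,r_\ell\rangle,$$
where the relators are independent, uniformly distributed, cyclically reduced words of length $n$. Constant $\ell$ gives the \emph{few relators model}, and $\ell=\lfloor q^{D'n}\rfloor$ with $0<D'\le D$ gives Gromov's model at \emph{density} $D'$ \cite{Gromov}. A property holds \emph{with overwhelming probability} if its probability tends to $1$ as $n\to\infty$. We write $K$ for the presentation complex and $X$ for its 1-skeleton.

Our results are governed by the quantity
$$p=\frac{n}{\log(\ell n)}.$$
It tends to $1/D'$ at density $D'$, and is asymptotic to $n/\log n$ in the few relators model.

\subsection{Polygonal complexes}

A \emph{piece} in a 2-complex is an edge path that lifts to the boundaries of the faces in two different ways. A finite connected 2-complex is \emph{$d$-bounded} if its faces are attached along immersed loops, its vertices have valence at most $d$, and its pieces have length at most $d$. We say that $G$ \emph{virtually contains} a group $\Gamma$ if some quasiconvex subgroup of $G$ is isomorphic to a finite index subgroup of $\Gamma$.

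\begin{mainthm}
There is a constant $C=C(k,d,D)$ such that, with overwhelming probability, $G$ virtually contains $\pi_1(Y)$ for every $d$-bounded complex $Y$ in which either all faces have the same number $m\ge Cp$ of sides, or every face has at least $(Cp)^2$ sides.
\end{mainthm}

One group $G$ works for all these $Y$ at once, and at positive density the condition on $Y$ can be taken independent of $n$.

Let $P$ be a finite 2-complex with attaching loops $w_1,\dots,w_s$. Placing a cone point of order $m_i$ in the $i$th face gives an \emph{orbifolding} of $P$, with group $\pi_1(P^{(1)})/\langle\!\langle w_1^{m_1},\dots,w_s^{m_s}\rangle\!\rangle$. Calegari and Wilton \cite[\S7]{CWi} conjectured that if $P$ is a geodesic spine of a hyperbolic 3-manifold with totally geodesic boundary, then a random group has a subgroup commensurable with the group of some orbifolding of $P$. Spines are aspherical, so the following theorem proves their conjecture.

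\begin{orbthm}
For every finite connected aspherical 2-complex $P$ there is $C=C(k,P,D)$ such that, with overwhelming probability, $G$ virtually contains the group of every orbifolding of $P$ in which all cone points have order at least $Cp^2$.
\end{orbthm}

\subsection{Commensurability}

For $m\ge7$ let $\Gamma(m)$ be the Coxeter group $[m,3,3]$. It is virtually the fundamental group of a compact hyperbolic 3-manifold with totally geodesic boundary. The Commensurability Theorem of \cite{CWi} says that a random group has a subgroup commensurable with $\Gamma(m)$ for some $m$. Calegari \cite{Calegari} proved the same for the superideal simplex and cube groups in each dimension. In both papers $m$ is an output of the construction and grows with $n$, and Calegari and Wilton doubted that the commensurability class could be fixed. Our main theorem applies to each of these families, for all $m\ge Cp$. For $\Gamma(m)$ we show that this range is optimal up to the constant.

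\begin{thrthm}
There are constants $0<c<C$, depending only on $k$ and $D$, such that with overwhelming probability the following holds for all $m\ge7$. If $m\ge Cp$, then $G$ virtually contains $\Gamma(m)$. If $m\le cp$, then no subgroup of $G$ is commensurable with $\Gamma(m)$.
\end{thrthm}

So at each positive density a fixed commensurability class does occur, and for large $m$ the density at which $\Gamma(m)$ appears is of order $1/m$. One might hope that some other 3-manifold appears at all densities, or in the few relators model. None does.

\begin{excthm}
Let $M$ be a compact hyperbolic 3-manifold with nonempty totally geodesic boundary. There is $\lambda(M)>0$ such that no finite index subgroup of $\pi_1(M)$ embeds in a group with a finite $C'(\lambda(M))$ presentation whose relators have equal length. In the few relators model, and at every sufficiently small density, a random group has with overwhelming probability no subgroup commensurable with $\pi_1(M)$.
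\end{excthm}

Here $C'(\lambda)$ refers to pieces as defined above, so no relator is a proper power. Unlike \cite{CWi}, we do not estimate the rate at which our probabilities tend to $1$.

\subsection{Plan of the paper}

We label the edges of a finite cover of $Y$ by words, so that each face spells a relator. In \S\ref{sec:patterns} we solve this problem locally, by finding compatible probability measures on labeled neighborhoods of vertices. Gluing equations of this kind appear in, for instance, \cite{Wilton}. Their solutions give complexes whose faces may wrap several times around a relator.

In \S\ref{sec:thin} we remove the wrapping. We cut along a sparse set of edges, close up the faces separately, and match finite covers of the two parts. The matching uses Wise's Malnormal Special Quotient Theorem, in the spirit of \cite{Agol}.

The resulting complex has few paths, and long subwords of the relators that we used occur only along its faces. The idea that these two properties force injectivity is due to Calegari and Walker \cite{CWa}. We give a full argument in \S\ref{sec:everywhere}, and deduce the main theorem. The Exclusion Theorem is proved in \S\ref{sec:exclusion}, which is independent of the preceding constructions. The Orbifolding and Threshold Theorems are proved in \S\ref{sec:commensurability}.

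\section{Polygons and patterns}\label{sec:patterns}

\subsection{Pseudorandomness}

Fix $d\ge2$, and put
$$t=d^{d+1},\qquad \rho_i=2d\cdot3^{t-i}\quad(0\le i\le t),\qquad j=10\rho_0+2,\qquad\kappa=10j.$$
Let $\delta>0$ be a small constant, to be chosen last. Let $R_0$ consist of the first $\ell_0=\min(\ell,\lfloor q^{\delta n}\rfloor)$ relators, and $R_1$ of the others. Put $N=\ell_0n$ and $m_0=\lceil\kappa n/\log N\rceil$. In this section and the next, $m_0\le m\le4m_0$ and $x=n/m$. For large $n$ we have $\log N\le2\delta n$ and
\begin{equation}\label{eq:scales}
\frac{\kappa}{2\delta}\le m_0\le\frac{2\kappa p}{\delta},\qquad \frac{\log N}{5\kappa}\le x\le\frac{\log N}{\kappa}.
\end{equation}
Thus $x\to\infty$, and $m$ may be assumed larger than any constant chosen before $\delta$.

With overwhelming probability $R_0$ is \emph{pseudorandom}, in the following sense.
\begin{enumerate}
\item[(P1)] Every reduced word of length $L\le\frac15\log N$ occurs at $N/(2kq^{L-1})\pm N^{7/10}$ of the $N$ positions in the cyclic words of $R_0$.
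\item[(P2)] Every piece of $R_0$ has length less than $3\log N$.
\end{enumerate}
Indeed, correlations along a random reduced word decay exponentially, so each count in (P1) has variance $O(N\log N)$. Chebyshev's inequality and a union bound over $O(N^{1/5})$ words give (P1). The expected number of pairs of positions violating (P2) is $O(N^2q^{-3\log N})$. We now fix a pseudorandom $R_0$.

\subsection{Polygons}

Let $\eta>0$ be small, depending only on $k$ and $d$, and fix an integer $y$ with $q^{-y}\le\eta$. The constants in terms $O(\eta)$ depend only on $k$ and $d$, and we take $\eta$ so small that these terms are all less than $1/100$. Other implicit constants may depend on any of our fixed parameters, but not on $n$ or $Y$.

A \emph{labeling} of a set of edges gives each oriented edge $e$ a reduced word $\alpha(e)$, with $\alpha(\bar e)=\alpha(e)^{-1}$. It is \emph{legal} if distinct oriented edges leaving a vertex have labels with distinct prefixes of length $y$. A \emph{polygon} is a legally labeled cycle of $m$ edges whose labels multiply to a conjugate of an element of $R_0^{\pm1}$. Letters may cancel at its corners. Allowing this makes legality a mild constraint, even when $k=2$.

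\begin{lemma}[Equidistributed polygons]\label{lem:polygons}
There are a probability measure $\theta$ on reduced words and a list of $N$ polygons with the following properties.
\begin{enumerate}
\item $\theta$ is supported on three consecutive lengths $x+O(1)$, gives each length mass at least $1/10$, and is uniform on the words of each length. The labels of the polygons lie in its support.
\item Choose uniformly one of the $2mN$ triples consisting of a polygon, a side and a direction. The next $j$ sides have given legal labels $\alpha_1,\dots,\alpha_j$ in the support of $\theta$ with probability $(1\pm O(\eta))\prod\theta(\alpha_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the law of the length of the common prefix of two long uniform reduced words, conditioned to be less than $y$. Choose a multiset $\{c_1,\dots,c_m\}$ whose frequencies are within $1/m$ of $\gamma$. Choose a multiset $\{l_1,\dots,l_m\}$ with sum $n+2\sum c_i$, made of three consecutive integers, each with frequency at least $1/10$. These frequencies define $\theta$.

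Order both multisets at random. Choose a random relator in $R_0$ and a random starting point, and cut the relator into words $b_1\cdots b_m$ with $|b_i|=l_i-c_{i-1}-c_i$. Choose $u_i$ uniformly among the reduced words of length $c_i$ for which $b_iu_i$ and $b_{i+1}^{-1}u_i$ are reduced. The labels $\alpha_i=u_{i-1}^{-1}b_iu_i$ form a polygon.

Consider $j$ consecutive sides. As $m$ is large, their lengths and cancellation lengths are independent up to a factor $1\pm\eta$. Given these lengths, the labels amount to a folded labeling by letters of a fixed tree, namely a path with hairs $u_i$. By \eqref{eq:scales} and (P1), the word $b_1\cdots b_j$, together with one more letter at each end, is uniform up to a factor $1\pm o(1)$. The number of choices for each hair does not depend on this word. So the labeling of the tree is also nearly uniform.

For $j$ independent $\theta$-words conditioned to be legal, the same description holds exactly. The conditioning event has probability $1-O(\eta)$. Hence (2) holds on average for our random polygon. Now sample $N$ independent polygons. There are $O(N^{1/10})$ sequences to consider, each with probability at least a constant times $N^{-1/10}$. By Chebyshev's inequality some sample satisfies (2).
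\end{proof}

From now on, all labels lie in the support of $\theta$.

\subsection{Windows}

Let $Y$ be a $d$-bounded complex whose faces have $m$ sides, and let $T$ be the universal cover of the graph $Y^{(1)}$. The boundaries of the faces lift to \emph{lines} in the tree $T$. Distinct lines share at most $d$ edges, so at most $t$ lines pass through a vertex. A \emph{state} on a line is a combinatorial covering map from the line to a polygon in our list. Each line has $2mN$ states, and a state labels the edges of the line.

\begin{definition}
A \emph{window} $J$ consists of finitely many lines, all their edges, and finitely many other edges, called \emph{free}. A \emph{pattern} $\xi$ on $J$ is a state on each of its lines together with a legal labeling of its edges that agrees with these states. The \emph{weight} of $\xi$ is
$$w_J(\xi)=(2mN)^{-\#\{\text{lines of }J\}}\prod_{e\in J}\theta(\alpha(e))^{1-t_J(e)},$$
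where $t_J(e)$ is the number of lines of $J$ containing $e$.
\end{definition}

Only finitely many factors differ from $1$. Unions and intersections of windows are taken separately on lines and on edges, and for a pattern on $J\cup J'$ we have
\begin{equation}\label{eq:modular}
w_{J\cup J'}\,w_{J\cap J'}=w_J\,w_{J'}.
\end{equation}
A window $J$ is \emph{based} in a ball $B$ of radius $5\rho_0$ if $B$ meets its lines, and contains its free edges and all points lying on two of its lines. A subwindow of $J$ is then called based if its free edges lie in $B$. There are boundedly many based subwindows, and they are closed under union and intersection.

\begin{lemma}[Weights add up]\label{lem:weights}
Let $J'\subset J''$ be based subwindows of $J$, and let $\xi$ be a pattern on $J'$. The extensions of $\xi$ to $J''$ have total weight $(1\pm O(\eta))w_{J'}(\xi)$.
\end{lemma}

\begin{proof}
Add the missing lines one at a time, and then the missing free edges. Adding a free edge multiplies the weight by $\theta(\alpha)$, and the legal labels $\alpha$ have total mass $1-O(\eta)$. Adding a line multiplies the weight by $(2mN)^{-1}\prod_{e\in U}\theta(\alpha(e))^{-1}$, where $U$ is its set of edges that are already labeled. Agreement on $U$ and legality involve at most $j$ consecutive edges of the line. So by Lemma~\ref{lem:polygons} the proportion of permitted states is $(1\pm O(\eta))\prod_{e\in U}\theta(\alpha(e))$.
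\end{proof}

A \emph{law} on $J$ is a probability measure $\mu_J$ on its patterns with $\mu_J=(1\pm O(\eta))w_J$ pointwise. A family of laws is \emph{consistent} if $\mu_{J'}$ is the marginal of $\mu_{J''}$ whenever $J'\subset J''$. The next proof is an approximate form of Hoeffding's decomposition \cite{Hoeffding}.

\begin{lemma}[Laws extend]\label{lem:extension}
Let $J$ be based in $B$. Let $\J$ be a family of based subwindows that contains the empty window and is closed under intersection. Every consistent family of laws on $\J$ consists of the marginals of a law on $J$.
\end{lemma}

\begin{proof}
Normalize $w_J$ to a probability measure. Let $E_I$ denote conditional expectation given the pattern on $I\in\J$. In the operator norm for bounded functions,
\begin{equation}\label{eq:commute}
E_IE_{I'}=E_{I\cap I'}+O(\eta).
\end{equation}
To see this, compare the conditional distributions of the pattern on $I'$, given the pattern on $I$ or only its restriction to $I\cap I'$. By Lemma~\ref{lem:weights} and \eqref{eq:modular}, both equal $(1\pm O(\eta))w_{I'}/w_{I\cap I'}$ on their supports. One support contains the other, so the distributions are $O(\eta)$ apart in total variation.

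Let $V$ be the space of families $g=(g_I)_{I\in\J}$ with $E_Ig_{I'}=g_I$ whenever $I\subset I'$, in the supremum norm. For $g\in V$ define recursively
$$h_I=g_I-\sum_{I'\subsetneq I}h_{I'},\qquad \Phi g=\sum_{I\in\J}h_I.$$
We claim that $E_Ih_{I'}=O(\eta)\|g\|$ for $I\subsetneq I'$. Apply $E_I$ to the definition of $h_{I'}$. The terms $h_{I''}$ with $I''\subset I$ sum to $g_I=E_Ig_{I'}$. Every other term satisfies $E_Ih_{I''}=E_{I\cap I''}h_{I''}+O(\eta)\|g\|$ by \eqref{eq:commute}, and is $O(\eta)\|g\|$ by induction. This proves the claim.

The same computation gives $E_I\Phi g=g_I+O(\eta)\|g\|$. So the endomorphism $g\mapsto(E_I\Phi g)_I$ of $V$ is within $O(\eta)$ of the identity, and is invertible. Thus every $g\in V$ is the family of conditional expectations of one function, of norm at most a constant times $\|g\|$. Apply this to the densities of the given laws, minus $1$.
\end{proof}

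\subsection{Consistent laws}

A window with $i$ lines is \emph{small} if there is a vertex, called a \emph{center}, that lies on all its lines and has all its free edges in its $\rho_i$-neighborhood. An isomorphism of windows is an isomorphism of their convex hulls that preserves their lines and edges.

\begin{proposition}\label{prop:laws}
There is a consistent family of laws on the small windows, in which $\mu_J$ depends only on the isomorphism type of $J$.
\end{proposition}

\begin{proof}
On a single line with no free edges, take the uniform measure. On a small window with no lines whose edges lie in a geodesic, wrap that geodesic around a uniformly chosen polygon, with a uniform starting side and direction. These are laws by Lemma~\ref{lem:polygons}. They are consistent, because the choice is invariant under translation and reflection.

For the other small windows we induct on the number of lines, and then on the number of free edges. The induction has bounded depth, so the errors remain $O(\eta)$. Let $J$ have center $v$, and let $B$ be the ball of radius $5\rho_0$ about $v$. Let $\J$ consist of the proper small subwindows whose free edges lie in $B$.

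Let $I\subset J$ be small, with $i\ge1$ lines and center $v'$. We claim that its free edges lie within $3\rho_i$ of $v$. It suffices to show that $d(v,v')\le2\rho_i$ when $I$ has a free edge $e$. If $i\ge2$, then $v$ and $v'$ lie on two common lines, so $d(v,v')\le d$. If $e$ is free in $J$, then it is within $\rho_i$ of both $v$ and $v'$. In the remaining case $I$ has one line $s$, and $e$ lies on another line $s'$ through $v$. The geodesic from $v'$ to $e$ meets $s\cap s'$, so $d(v,v')\le\rho_i+d$. This proves the claim.

Next we check that $\J$ is closed under intersection. If the lines of $I$ are among those of $I'$, then $I\cap I'$ is obtained from $I$ by deleting free edges. If neither set of lines contains the other, then $I\cap I'$ has fewer lines than either window. Each of its free edges is free in $I$ or $I'$, or lies on two lines through $v$. By the claim and the identity $\rho_{i-1}=3\rho_i$, it is small with center $v$.

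Lemma~\ref{lem:extension} now gives a law on $J$ with the right marginals on $\J$. A proper small subwindow outside $\J$ has no lines, has diameter at most $2\rho_0$, and is at distance at least $3\rho_0$ from $v$. It therefore lies in a single line of $J$, and its marginal is right too. Finally, do this for one window in each isomorphism class, and average over automorphisms.
\end{proof}

For a vertex $v$, let $J_v$ consist of the lines and edges through $v$. For an edge $e$, let $J_e$ consist of $e$ and the lines containing it. These windows are small. We call their patterns \emph{vertex patterns} and \emph{edge patterns}, and their laws $\mu_v$ and $\mu_e$. They are invariant under deck transformations, so they make sense on $Y$. Since $2mN\le N^3$, every vertex pattern has mass at least $N^{-C_1}$, where $C_1=3t+d+1$.

\section{The Thin Cover Theorem}\label{sec:thin}

\begin{theorem}[Thin Cover Theorem]\label{thm:thin}
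Fix $k,d$ and $A,\beta,\epsilon>0$. If $\delta$ is small enough, $n$ is large enough and $R_0$ is pseudorandom, then there is a set $\L$ of at most $q^{\epsilon n}$ words, depending only on $R_0$, with the following property. Let $Y$ be any $d$-bounded complex whose faces have $m$ sides, where $m_0\le m\le4m_0$. Then a connected finite cover of $Y$ is homotopy equivalent to a finite complex $\overline Z$ with a combinatorial map to $K$, whose 1-skeleton $Z$ immerses in $X$, such that:
\begin{enumerate}
\item every immersed path in $Z$ of length at most $An$ spells a word in $\L$;
\item every immersed path in $Z$ of length at least $\beta n$ that spells a subword of a cyclic word $r\in R_0^{\pm1}$ runs along a face labeled $r$, at the corresponding position.
\end{enumerate}
\end{theorem}

The proof occupies this section. Put $L_0=40\kappa$ and $L_1=5\kappa(C_1+2)L_0$. Let $L_2\ge10L_1$ be a large constant, to be fixed in \S\ref{sub:end} before $\delta$ is chosen.

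\subsection{Flags and types}

Since $m$ is large, $Y$ is a $C'(1/6)$ complex, and $\pi_1(Y)$ is residually finite by \cite{Wise04} and \cite{Agol}. Faces embed in the universal cover, and short immersed loops are essential \cite[Ch.~V]{LS}. After passing to a finite cover, we may assume that the faces of $Y$ are embedded and that $Y^{(1)}$ has girth greater than $2L_2$.

Divide the sides of each face into six nearly equal sets. Say that two sides conflict if their edges are at distance at most $L_2$. The conflict graph has bounded degree $\Delta$, and each set has at least $2\Delta$ elements. By Haxell's theorem \cite{Haxell} we can pick one side from each set without conflicts. Call the resulting edges \emph{flagged}. Every face has at least six flagged edges, and flagged edges are more than $L_2$ apart. An edge is \emph{loose} if it is within distance $2d+2$ of a flagged edge.

Color the vertices with boundedly many colors, so that distinct vertices at distance at most $L_2$ get distinct colors. The \emph{type} of a vertex $v$ is the isomorphism class of the colored ball of radius $d+2$ about it, together with the traces of the lines through $v$. The type of an edge is the pair of types of its ends. There are boundedly many possible types. The colors identify the patterns, and the laws, at any two vertices or edges of the same type. We make all choices in the next subsection once for each type, so they do not depend on $Y$.

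\subsection{Matching atoms}

The condition that $\mu_e$ is a marginal of $\mu_v$ for $v\in e$ is a finite linear system over $\mathbb Q$. After a small perturbation we may assume that these laws are rational, with common denominator $Q$. Place $Q$ \emph{atoms} at each vertex $v$, of which $Q\mu_v(\xi)$ carry the pattern $\xi$. Let $Q_0$ be the least of all the numbers $Q\mu_v(\xi)$. Divide the atoms carrying each pattern into \emph{cells} with sizes in $[Q_0,2Q_0)$. Each vertex has at most $N^{C_1}$ cells.

Given an edge $e$ and an edge pattern $\tau$, there are $Q\mu_e(\tau)$ atoms at each end of $e$ whose patterns restrict to $\tau$. Arrange each of these two sets in a circle, with the cells as intervals, and match the circles by a rotation. This is the \emph{standard matching} along $e$. It matches each cell with at most three cells.

A \emph{track} along an immersed path is a choice of cell at each vertex, such that consecutive cells contain matched atoms. It labels the path. The \emph{word} of the track is the reduced product of the labels, with $y$ letters deleted at each end. A track of length $L_1$ is a \emph{phantom} if its word is a subword of a cyclic word in $R_0^{\pm1}$, but no $L_0$ consecutive edges of the path lie on a line.

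\begin{lemma}[No phantoms]\label{lem:phantom}
The rotations can be chosen so that there are no phantoms.
\end{lemma}

\begin{proof}
Choose them independently and uniformly. Fix one of the boundedly many possible sequences of types along a path $v_0,e_1,v_1,\dots,v_{L_1}$, no $L_0$ consecutive edges of which lie on a line. Its edges have distinct types. Two cells $c,c'$ over $\tau$ are matched with probability at most $3|c'|/(Q\mu_e(\tau))$. Consider the Markov chain that draws a pattern at $v_{i+1}$ from $\mu_{v_{i+1}}$, conditioned to agree on $J_{e_{i+1}}$ with the pattern at $v_i$. The expected number of tracks with given labels is at most $3^{L_1}N^{C_1}$ times the largest probability of these labels for this chain, over all initial patterns.

Start at $v_i$, and let $e$ be the first later edge of the path that is not in $J_{v_i}$. It is one of the next $L_0$ edges. Let $h>i$ be least with $e\in J_{v_h}$. Either $e$ is incident to $v_h$, or the segment from $v_h$ to $e$ lies both on a line through $v_i$ and on a different line containing $e$. In both cases $e$ lies within $d+1$ of $v_h$. Apply Lemma~\ref{lem:weights} to $J_{e_h}\subset J_{e_h}\cup\{e\}\subset J_{v_h}$. Given the patterns before $v_h$, the edge $e$ receives any specified label with probability $O(q^{-x})$. Now repeat, starting from the far end of $e$. The probability of the given labels is thus $O(q^{-xL_1/L_0})$, which is $O(N^{-C_1-2})$ by \eqref{eq:scales}.

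The word of a phantom starts at one of $2N$ positions, and each position allows $O(1)$ sequences of labels. So the expected number of phantoms is $O(1/N)$.
\end{proof}

\subsection{Cutting the graph}

Delete an open interval, called a \emph{bridge}, from the middle of each flagged edge, and let $Y_0$ be what remains of $Y^{(1)}$. The boundary of a face alternates between bridges and \emph{arcs} in $Y_0$.

We build covers of $Y_0$ whose vertices are the atoms. Along each edge that is not loose, use the standard matching. Along each loose unflagged edge, use any bijection that preserves edge patterns. Let $Z_0$ be the disjoint union of the covers given by \emph{all} choices of these bijections.

Each cut end $h$ of $Z_0$ carries an edge pattern $\tau(h)$. Over either end of the bridge in $e$, these patterns have distribution $\mu_e$. Each lift of an arc of a face $f$ carries a state on $\partial f$, since states are $m$-periodic and are preserved by the matchings.

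\begin{lemma}[Arcs forget]\label{lem:mixing}
Choose a lift of a given arc uniformly among those with a given state. The edge patterns $\tau,\tau'$ at its two ends satisfy $\Pr(\tau,\tau')\ge\frac23\Pr(\tau)\Pr(\tau')$.
\end{lemma}

\begin{proof}
Suppose the arc starts in the flagged edge $e$, and follows the line $s$. Let $v_1,\dots,v_{2d+2}$ be its first vertices, let $e_i$ join $v_i$ to $v_{i+1}$, and let $e^*$ be the next edge. These edges are loose. So for a uniform lift, the patterns at the $v_i$ have joint distribution $\prod\mu_{v_i}/\prod\mu_{e_i}$.

Since $T$ is a tree, $J_{v_1}\cup\dots\cup J_{v_i}$ meets $J_{v_{i+1}}$ in $J_{e_i}$, and patterns that agree there combine legally. By \eqref{eq:modular}, the joint distribution is therefore a law on the based window $\bigcup J_{v_i}$. Apart from $s$, the lines of $J_e$ are disjoint from those of $J_{e^*}$. So by Lemma~\ref{lem:weights} the patterns $\tau,\tau^*$ on $J_e,J_{e^*}$ have distribution $(1\pm O(\eta))w_{J_e}w_{J_{e^*}}/w_s$. Given the state of $s$, they are independent up to a factor $1\pm O(\eta)$.

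The bijection along $e^*$ is uniformly random, and the arc is embedded. Hence $\tau'$ is independent of $\tau$ given $\tau^*$. Summing over $\tau^*$ gives the result.
\end{proof}

\subsection{Closing the faces}

For a flagged edge $e$, define a measure $\nu_e$ on pairs $(h,h')$ of cut ends of $Z_0$ over the two ends of its bridge. Choose $h$ uniformly, and then choose $h'$ uniformly subject to $\tau(h')=\tau(h)$. Both marginals are uniform, and the definition is symmetric.

\begin{lemma}[Faces close up]\label{lem:close}
For each face $f$ there is a rational probability measure on cyclic sequences $(a_1,\dots,a_s)$ of lifts of its arcs, such that at each bridge of $f$ the two adjacent ends have distribution $\nu_e$.
\end{lemma}

\begin{proof}
The measures $\nu_e$ define a stationary Markov chain on lifts of successive arcs of $f$. It preserves the state, so we may condition on the state and average at the end. Let $\pi_i$ be the distribution of $a_i$. Let $\pi_{13},\pi_{35},\pi_{51}$ be the joint distributions obtained by running the chain forwards from the first index to the second. As $s\ge6$, each run crosses an intermediate arc. So Lemma~\ref{lem:mixing} gives $\pi_{ii'}\ge\frac23\pi_i\pi_{i'}$ in each case. Hence
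$$\pi_{13}\pi_5+\pi_{35}\pi_1+\pi_{51}\pi_3-2\pi_1\pi_3\pi_5$$
is a probability measure on triples $(a_1,a_3,a_5)$, with marginals $\pi_{13},\pi_{35},\pi_{51}$. Fill in the other arcs by the Markov chain conditioned on these three.
\end{proof}

Let $Q'$ be a common denominator. Take $Q'$ copies of each bridge, named by pairs $(h,h')$ in the proportions $\nu_e$. Take $Q'$ copies of each face, with arcs named in the proportions of Lemma~\ref{lem:close}. Whenever a bridge lies in a face, glue the copies of the face bijectively to the copies of the bridge, respecting names. Call the result $W$, and let $\partial W$ be the graph formed by its arcs and the endpoints of its bridges.

Let $\Theta$ be the graph whose vertices are the cut ends of $Z_0$, and whose edges are the lifts of arcs. The names define a covering map $\partial W\to\Theta$. It has constant degree, because the marginals of $\nu_e$ are uniform. If this covering were an isomorphism, we could attach $W$ to $Z_0$ and be finished. We arrange this by passing to finite covers of both.

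\subsection{Matching covers}

We use the following consequence of Wise's Malnormal Special Quotient Theorem \cite{Wise21}. It is the free group case of \cite[Theorem~1.4]{Shepherd}.

\begin{theorem}\label{thm:command}
Let $H_1,\dots,H_s$ be a malnormal collection of finitely generated subgroups of a finitely generated free group $F$. There are finite index subgroups $\dot H_i\le H_i$ such that, for all finite index normal subgroups $N_i\lhd H_i$ contained in $\dot H_i$, some finite index normal subgroup $F'\lhd F$ satisfies $F'\cap H_i=N_i$ for all $i$.
\end{theorem}

\begin{lemma}\label{lem:malnormal}
The components of $\Theta$ map $\pi_1$-injectively to $Z_0$, and give a malnormal collection in each component. The same holds for $\partial W\to W$, and the components of $W$ have free fundamental groups.
\end{lemma}

\begin{proof}
By \cite{Stallings}, it suffices to replace each map by an immersion of graphs under which distinct long immersed paths have distinct images.

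Distinct arcs leaving a vertex of $\Theta$ run together in $Z_0$ for at most $d$ edges. Folding these initial segments is a homotopy equivalence, and gives an immersion. The folded graph consists of trees of diameter at most $2d$, joined by unbranched segments of length at least $L_2-2d$. Suppose two long immersed paths have the same image. Then somewhere they simultaneously run along unbranched segments for $d+1$ edges. As pieces have length at most $d$, they are then at the same position on the same lift of an arc. So the paths coincide.

The complex $W$ is homotopy equivalent to the incidence graph of its faces and bridges, and $\partial W$ immerses in this graph. A path through the vertex of a face determines the arc that it follows, since each face has more than two bridges.
\end{proof}

For each component $\Theta_i$ of $\Theta$, choose a finite index normal subgroup of $\pi_1(\Theta_i)$. Take it deep enough for Theorem~\ref{thm:command} to apply in $Z_0$, and also in $W$ for every component of $\partial W$ covering $\Theta_i$. Let $\Theta_i'$ be the corresponding cover. We obtain finite covers $Z_0'\to Z_0$ and $W'\to W$ in which all the resulting elevations are isomorphic to $\Theta_i'$ over $\Theta_i$. By taking disjoint copies, we can make both covers have constant degree, and make the two induced covers of $\Theta$ have the same degree. These induced covers are then isomorphic. Use an isomorphism to attach $W'$ to $Z_0'$, and let $Y'$ be a component of the result.

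Each cut end of $Z_0'$ receives one bridge, and each lift of an arc lies in one face. So $Y'$ is a finite cover of $Y$. Its vertices carry patterns that agree along its edges. Thus $Y'$ is legally labeled, and the boundary of each face is a polygon.

\subsection{End of the proof}\label{sub:end}

Subdivide the edges of $Y'$ into letters, and fold at each vertex. By legality, folding affects fewer than $y$ letters at each end of an edge. It is therefore a homotopy equivalence, and produces a graph $Z$ immersed in $X$. Tighten the attaching maps to obtain $\overline Z$. Each face now spells a relator, so $\overline Z$ maps combinatorially to $K$.

An immersed path in $Z$ of length at most $An$ spells a subword of the reduced product of the labels on an immersed path of at most $2Am$ edges in $Y'$. These labels are determined by the types and cells at the vertices. There are $O(1)$ choices on crossing an edge that is not loose, and $O(N^{C_1})$ choices at the start and on crossing a loose edge. Loose edges come in clusters whose diameter depends only on $d$, and these clusters are at least $L_2/2$ apart.

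Let $\L$ be the set of all words permitted by these rules, for all $m$ in our range. For a constant $C_2=C_2(k,d)$, the bounds \eqref{eq:scales} give
$$\log|\L|\le o(n)+C_2\Bigl(1+\frac{2Am}{L_2}\Bigr)\log N\le o(n)+2C_2\delta n+\frac{10C_2A\kappa}{L_2}\,n.$$
This is at most $\epsilon n$ if $L_2$ is large and $\delta$ is small, which proves (1).

Now let $\gamma$ be a path as in (2). Since $m$ is large, $\gamma$ crosses $L_1$ consecutive edges of $Y'$ that are not loose. They carry a track, which is not a phantom. So $L_0$ of them are consecutive sides of a face. Hence $\gamma$ runs along this face for at least $L_0(x-O(1))>3\log N$ letters. By (P2), the face is labeled $r$, and the positions agree. As $Z$ immerses in $X$, the whole of $\gamma$ follows the face. This proves (2), and the theorem.\qed

\section{Complexes everywhere}\label{sec:everywhere}

\subsection{Ollivier's estimates}

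By \cite[Theorem~2]{Ollivier}, with overwhelming probability every reduced van Kampen diagram $\D$ over $K$, with $|\D|$ faces, satisfies
\begin{equation}\label{eq:ollivier}
|\partial\D|\ge\tfrac12(1-2D)\,n\,|\D|.
\end{equation}
This is stated for $\ell=q^{Dn}$, and it passes to subpresentations. It implies that the Cayley graph is $c_Dn$-hyperbolic for some constant $c_D$ \cite{Ollivier}. Put
$$A_0=8c_D+1,\quad A_1=\Bigl\lceil\frac{4A_0}{1-2D}\Bigr\rceil,\quad A=A_0+A_1,\quad\beta=\frac{1-2D}{20},\quad\epsilon=\frac{\beta}{A_1+2}.$$
Apply Theorem~\ref{thm:thin} with these constants and with $\delta<\epsilon/6$. Then $|R_0|\le q^{\epsilon n}$, and pieces of $R_0$ are shorter than $\beta n$.

The next lemma is the usual count of degrees of freedom \cite{Gromov,Ollivier}, with fixed paths as in \cite{Odrzygozdz}.

\begin{lemma}\label{lem:freedom}
With overwhelming probability the following holds. Let $\D$ be a reduced diagram homeomorphic to a disk, with at most $A_1$ faces. Let $\gamma$ be a subpath of $\partial\D$ spelling a word in $\L$. Then at most $(D+\beta)n|\D|$ edges both lie on an $R_1$-face and are interior or in $\gamma$.
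\end{lemma}

\begin{proof}
Condition on $R_0$. There are polynomially many choices for the underlying complex, the path $\gamma$, the base points and orientations of the faces, and the specification of which faces bear the same relator. There are at most $q^{(A_1+1)\epsilon n}$ choices for the word on $\gamma$ and the relators on the $R_0$-faces. Fix these data.

Number the $R_1$-relators that are to appear so that their multiplicities satisfy $n_1\ge n_2\ge\cdots$. Order their letters by relator and then by position. Charge each edge under consideration to the $R_1$-face in which it is the later letter, or to its only $R_1$-face. No ties occur in a reduced diagram. Let $\delta_i$ be the largest charge of a face bearing the $i$th relator.

Each charged letter is determined by earlier letters and the fixed data. So the probability that $R_1$ contains suitable relators for the indices $1,\dots,i$ is $O(q^{iDn-\delta_1-\dots-\delta_i})$. By a union bound, with overwhelming probability every diagram that occurs has $\delta_1+\dots+\delta_i\le iDn+\beta n$ for all $i$. Summation by parts gives $\sum n_i\delta_i\le(D+\beta)n\sum n_i$.
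\end{proof}

\begin{proposition}[Thin complexes are quasiconvex]\label{prop:convex}
With overwhelming probability, every map $\overline Z\to K$ given by Theorem~\ref{thm:thin} is $\pi_1$-injective with quasiconvex image.
\end{proposition}

\begin{proof}
Let $u,u'$ be vertices at distance at most $A_0n$ in the universal cover of $\overline Z$. Let $\sigma$ be a geodesic between their images in the Cayley graph. Consider pairs $(\gamma,\D)$, where $\gamma$ is an immersed path from $u$ to $u'$ and $\D$ is a diagram for $\gamma\sigma^{-1}$, subject to $|\D|\le A_1$ and $|\gamma|+n|\D|\le An$. By \eqref{eq:ollivier} such a pair exists. Choose one with $|\D|$ least. Then $\D$ is reduced. No $R_0$-face shares a segment of length $\beta n$ with $\gamma$, since otherwise property (2) would let us push $\gamma$ across a face of $\overline Z$ and remove a face from $\D$.

Suppose $\D$ has a face. Then it contains a topological disk $\D'$ bounded by a subpath $\gamma'$ of $\gamma$ and a possibly trivial subpath $\sigma'$ of $\sigma$. Indeed, if $\gamma$ is not embedded in $\D$ we take a simple loop in $\gamma$, and otherwise $\D$ is a chain of such disks and segments. As $\sigma$ is a geodesic, $|\sigma'|\le|\gamma'|$. If $\D'$ has $I$ interior edges, then
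$$n|\D'|=2I+|\gamma'|+|\sigma'|\le2(I+|\gamma'|).$$
By property (1) and Lemma~\ref{lem:freedom}, the edges on $R_1$-faces contribute at most $(D+\beta)n|\D'|$ to $I+|\gamma'|$. The others form segments between two $R_0$-faces, or between an $R_0$-face and $\gamma'$. By Euler's formula there are at most $3|\D'|$ such segments, and each is shorter than $\beta n$. So $1\le2D+8\beta$, which is false.

Thus $\D$ has no faces, and $|\gamma|=|\sigma|$. It follows that geodesics in the 1-skeleton of the universal cover of $\overline Z$ map to $A_0n$-local geodesics. Since $A_0>8c_D$, these are uniform quasigeodesics, with distinct endpoints unless they are constant \cite[III.H.1.13--14]{BH}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Complexes Everywhere]\label{thm:main}
There is a constant $C=C(k,d,D)$ such that, with overwhelming probability, $G$ virtually contains $\pi_1(Y)$ for every $d$-bounded complex $Y$ in which either all faces have the same number $m\ge Cp$ of sides, or every face has at least $(Cp)^2$ sides.
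\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:thin} and Proposition~\ref{prop:convex} with $d'=d+d^{d+1}+3$ in place of $d$. By \eqref{eq:scales} we may choose $C$ with $Cp>4m_0$. It suffices to subdivide $Y$ into a $d'$-bounded complex whose faces have a common number $m'\in[m_0,4m_0]$ of sides.

An $m$-gon can be cut into $h$ faces with $m'$ sides, by $h-1$ disjoint chords of length $1$, $2$ or $3$, provided that
$$hm'-m\text{ is even},\qquad 2(h-1)\le hm'-m\le6(h-1).$$
Doing this to each face gives a $d'$-bounded complex.

In the first case of the theorem, choose an odd $h\ge3$ with $m_0\le m/h\le3m_0$. The inequalities confine $m'$ to an interval of length $4-4/h>2$ in $[m_0,4m_0]$, which contains an integer of the right parity. In the second case, fix an odd $m'\in\{m_0,m_0+1\}$. For a face with $m\ge m'^2$ sides, the inequalities say that $\frac{m-2}{m'-2}\le h\le\frac{m-6}{m'-6}$. This interval has length at least $2$, so again a suitable choice exists.
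\end{proof}

\section{Exclusion}\label{sec:exclusion}

In this section $K$ is any finite $C'(\lambda)$ presentation complex whose relators have length $n$, with $\lambda\le1/6$. Then $K$ is aspherical, and faces embed in $\widetilde K$ \cite[Ch.~V]{LS}. We write $\|\cdot\|$ for the $\ell^1$ norm of a chain.

The idea is as follows. If a 3-manifold group embeds in $\pi_1(K)$, each face of $\widetilde K$ is dual to a system of paths between boundary planes. The systems around an edge form a cycle. Hyperbolicity forces different systems in this cycle to come close to each other, while small cancellation says that this is rare.

\subsection{Faces share few edges}

\begin{lemma}\label{lem:share}
If $w$ is a finitely supported function from the faces of $\widetilde K$ to the nonnegative integers, then
$$\sum_e\Bigl(\sum_{f\ni e}w_f-\max_{f\ni e}w_f\Bigr)\le12\lambda n\sum_fw_f.$$
\end{lemma}

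\begin{proof}
A reduced disk diagram $\D$ has at most $3|\D|$ maximal interior segments, so $|\partial\D|\ge(1-6\lambda)n|\D|$. For an integral 2-chain $c$, write $\partial c$ as a sum of loops and fill them by reduced diagrams. Since $H_2(\widetilde K)=0$, we get $\|\partial c\|\ge(1-6\lambda)n\|c\|$.

Let $S$ be a finite set of faces, of which $t(e)$ contain $e$. Let $c$ be the sum of these faces with independent random signs. An edge with $t(e)\ge2$ contributes at most $t(e)/2$ to the expectation of $\|\partial c\|$. Hence $\sum_{t(e)\ge2}t(e)\le12\lambda n|S|$. This proves the lemma for indicator functions. In general, sum over the sets $\{f:w_f\ge i\}$.
\end{proof}

\subsection{Tunnels}\label{sub:tunnels}

Let $M$ be a compact hyperbolic 3-manifold with nonempty totally geodesic boundary. The boundary subgroups form a malnormal collection of quasiconvex subgroups. By \cite[Theorem~7.11]{Bowditch}, $\pi_1(M)$ acts on a connected fine hyperbolic graph whose vertices include the boundary planes of $\widetilde M$. It acts freely on the edges, with finitely many orbits. Attach a 2-cell along every circuit of length at most $L$, and call the result $\X$. For large $L$, hyperbolicity implies that every integral 1-cycle $\zeta$ bounds a 2-chain of norm at most $L\|\zeta\|$.

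Give the set of edges of $\X$ the path metric in which two edges of a 2-cell are adjacent. Fineness says that each edge lies in finitely many circuits of each length. So balls of radius $r$ have at most $b(r)<\infty$ elements.

Suppose a finite index subgroup $H\le\pi_1(M)$ embeds in $\pi_1(K)$. We may assume that $H$ preserves orientation. Choose an $H$-equivariant cellular map $\widetilde M\to\widetilde K$; it is proper. Each boundary plane $\Pi$ maps to a locally finite 2-cycle $z_\Pi$. The planes together bound $\widetilde M$, and $\widetilde K$ has no 3-cells, so $\sum_\Pi z_\Pi=0$. Each $z_\Pi$ is nonzero. Indeed, if $S$ is the stabilizer of $\Pi$ in $H$, then $\Pi/S\to\widetilde K/S$ is a homotopy equivalence, so it does not kill the fundamental class.

For an oriented face $f$ of $\widetilde K$, the 0-chain $\sum_\Pi z_\Pi(f)\Pi$ in $\X$ is finite and has coefficient sum zero. Choose, equivariantly, an integral 1-chain $\omega_f$ of least norm with this boundary. We call it the \emph{tunnel} of $f$. The sum $\Omega$ of $\|\omega_f\|$ over $H$-orbits of faces satisfies $0<\Omega<\infty$.

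Given an oriented edge $e$ of $\widetilde K$, orient the faces $f\ni e$ compatibly with $e$. Since each $z_\Pi$ is a cycle, $\zeta_e=\sum_{f\ni e}\omega_f$ is a 1-cycle. Put $\Sigma_e=\sum_{f\ni e}\|\omega_f\|$. For a radius $r$ and an edge $a$ of $\X$, put
$$w_f^a=\sum_{d(a,a')\le r}|\omega_f(a')|,\qquad \Delta(e,a)=\sum_{f\ni e}w_f^a-\max_{f\ni e}w_f^a.$$

\begin{lemma}\label{lem:criterion}
If $\sum_a\Delta(e,a)\ge c\,\Sigma_e$ for every $e$, then $\lambda\ge c/(12b(r))$.
\end{lemma}

\begin{proof}
Sum $\Delta(e,a)$ over the $H$-orbits of pairs $(e,a)$. Summing first over $a$ gives at least $cn\Omega$. Summing first over $e$ gives at most $12\lambda nb(r)\Omega$, by Lemma~\ref{lem:share}.
\end{proof}

\subsection{No manifold appears at all densities}

\begin{theorem}[Exclusion Theorem]\label{thm:exclusion}
Let $M$ be a compact hyperbolic 3-manifold with nonempty totally geodesic boundary. There is $\lambda(M)>0$ such that no finite index subgroup of $\pi_1(M)$ embeds in a group with a finite $C'(\lambda(M))$ presentation whose relators have equal length. In the few relators model, and at every sufficiently small density, a random group has with overwhelming probability no subgroup commensurable with $\pi_1(M)$.
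\end{theorem}

\begin{proof}
Put $R=2L^2$ and $r=2R$, and fix $e$. Consider pairs $(f,a)$ with $f\ni e$ and $\omega_f(a)\ne0$, and give such a pair the mass $|\omega_f(a)|$. The total mass is $\Sigma_e$. Call a pair \emph{bad} if there is a pair $(f',a')$ of at least the same mass with $f'\ne f$ and $d(a,a')\le r$. Otherwise call it \emph{good}. Good pairs with different faces have edges more than $r$ apart.

By minimality and linear programming duality, there is a 1-Lipschitz function $u_f$ on the vertices of $\X$ with $du_f(a)\,\omega_f(a)=|\omega_f(a)|$ for every $a$. Let $\chi_f(a)=\max(0,1-\varrho_f(a)/R)$, where $\varrho_f(a)$ is the distance from $a$ to the edges of the good pairs with face $f$. Consider the 1-cochain $\phi=\sum_{f\ni e}\chi_f\,du_f$.

On the boundary of a 2-cell at most one $\chi_f$ is nonzero, and it varies by at most $1/R$. So $|\phi|\le1$, and $\phi$ has absolute value at most $L/R$ on the boundary of each 2-cell. Filling $\zeta_e$ gives $\phi(\zeta_e)\le L^2\Sigma_e/R=\Sigma_e/2$. On the other hand, each good pair contributes its mass to $\phi(\zeta_e)$, and each bad pair contributes at least minus its mass. So the bad pairs have total mass at least $\Sigma_e/4$.

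Fix $a$, and let $f_0\ni e$ maximize $w_f^a$. The bad pairs $(f,a)$ with $f\ne f_0$ have total mass at most $\Delta(e,a)$. If $(f_0,a)$ is bad, then by definition its mass is also at most $\Delta(e,a)$. Hence $\sum_a\Delta(e,a)\ge\Sigma_e/8$, and Lemma~\ref{lem:criterion} gives $\lambda\ge1/(96b(r))$. This bound does not depend on $H$ or $K$.

Finally, when $p\ge18$, the estimate used for (P2) shows that a random presentation is $C'(3/p)$ with overwhelming probability. This gives the last assertion.
\end{proof}

\section{Commensurability}\label{sec:commensurability}

\subsection{Orbifoldings}

\begin{theorem}[Orbifolding Theorem]\label{thm:orbifold}
For every finite connected aspherical 2-complex $P$ there is $C=C(k,P,D)$ such that, with overwhelming probability, $G$ virtually contains the group of every orbifolding of $P$ in which all cone points have order at least $Cp^2$.
\end{theorem}

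\begin{proof}
Homotope the attaching loops $w_i$ to be immersed. By asphericity they generate pairwise nonconjugate maximal cyclic subgroups of $\pi_1(P^{(1)})$. So their distinct axes have bounded overlaps. When the orders $m_i$ are large, the relators $w_i^{m_i}$ satisfy the classical $C'(1/6)$ condition, which allows proper powers. Then $w_i$ has order $m_i$ in the orbifold group \cite{LS}, and this group is residually finite \cite{Wise04,Agol}.

Choose a finite quotient in which each $w_i$ still has order $m_i$. Take the corresponding cover of $P^{(1)}$, and attach one disk along each elevation of each $w_i$. The resulting complex is $d$-bounded for some $d=d(P)$, its faces have $m_i|w_i|$ sides, and its fundamental group has finite index in the orbifold group. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The threshold for $\Gamma(m)$}

The convex hull of the limit set of $\Gamma(m)$ is tiled by truncated regular tetrahedra with dihedral angles $2\pi/m$. Collapsing each boundary plane to a point gives a simply connected simplicial complex $\X_m$. Each edge lies in $m$ triangles, and each vertex link is the triangulation of the plane with all degrees $m$. The dual 2-complex is simply connected, has $m$-gons as faces and complete graphs on four vertices as links, and has a proper cocompact action of $\Gamma(m)$; see \cite[\S7]{CWi}.

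\begin{proposition}\label{prop:sharp}
Let $m\ge66$. If a finite index subgroup of $\Gamma(m)$ embeds in a group with a finite $C'(\lambda)$ presentation whose relators have equal length, then $\lambda\ge1/(1000m)$.
\end{proposition}

\begin{proof}
Pass to a torsion-free subgroup. Use the construction of \S\ref{sub:tunnels}, with the 2-skeleton of $\X_m$ as $\X$ and with $r=1$, so that $b(1)=2m+1$. By Lemma~\ref{lem:criterion} it suffices to show that $\sum_a\Delta(e,a)\ge\Sigma_e/36$.

Regard each $\omega_f$ with $f\ni e$ as a multiset of oriented edges, which we call the \emph{units} of $f$. As $\zeta_e$ is a cycle, the $\Sigma_e$ units can be arranged into closed paths. Fill each path by a van Kampen diagram of least area in $\X$.

By the Gauss--Bonnet formula, a triangulated disk of perimeter $l$ satisfies
\begin{equation}\label{eq:GB}
\sum_{v\text{ interior}}(\deg v-6)\le2l.
\end{equation}
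So an embedded cycle of length $l<30$ in a vertex link encloses no vertex. Thus any closed path of length $l<30$ in a link has area at most $l-2$. It follows that interior vertices of our diagrams have degree at least $30$. By \eqref{eq:GB}, a disk component of perimeter $l$ has $I\le l/12$ interior vertices.

By a \emph{shortcut} we mean one of the following parts of a diagram:
\begin{enumerate}
\item an edge lying in no triangle;
\item a triangle with at least two boundary edges;
\item a triangle and its two neighbors, each with exactly one boundary edge.
\end{enumerate}
We claim that there are at least $\Sigma_e/12$ shortcuts. Those of the first kind account for two units each, and an isolated triangle accounts for three. In any other disk component, let $t_i$ be the number of triangles with $i$ boundary edges. There are $l+2I-2$ triangles, and $t_1+2t_2=l$, so $t_0\le t_2+2I$. The number of shortcuts of the third kind is at least
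$$t_1-3t_0-t_2\ge l-6t_2-6I\ge l/2-6t_2.$$
Together with the $t_2$ shortcuts of the second kind, this gives at least $l/12$, as claimed.

The units on a shortcut cannot all belong to one face $f$. In the first case they are the same edge with opposite orientations. In the other cases, subtracting the boundaries of the triangles from $\omega_f$ would reduce its norm. So every shortcut contains two units that belong to different faces and lie within distance $1$ of a common edge $a$. In the third case, $a$ is the edge between their two triangles.

For each $a$ fix a face $f_a\ni e$ maximizing $w_f^a$. Then $\Delta(e,a)$ counts the units within distance $1$ of $a$ that do not belong to $f_a$. Every shortcut supplies such a unit for some $a$, and a unit lies on at most three shortcuts. Hence $\sum_a\Delta(e,a)\ge\Sigma_e/36$.
\end{proof}

\begin{theorem}[Threshold Theorem]\label{thm:threshold}
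There are constants $0<c<C$, depending only on $k$ and $D$, such that with overwhelming probability the following holds for all $m\ge7$. If $m\ge Cp$, then $G$ virtually contains $\Gamma(m)$. If $m\le cp$, then no subgroup of $G$ is commensurable with $\Gamma(m)$.
\end{theorem}

\begin{proof}
The quotient of the dual 2-complex by a torsion-free finite index subgroup of $\Gamma(m)$ is $4$-bounded, and its faces have $m$ sides. So the first assertion follows from Theorem~\ref{thm:main}. If $m\le cp$, then the presentation of $G$ is $C'(3/p)$, and $3/p\le3c/m$. For small $c$ the second assertion follows from Proposition~\ref{prop:sharp} when $m\ge66$, and from Theorem~\ref{thm:exclusion} for the finitely many remaining $m$.
\end{proof}

We have not determined the best constants in Theorem~\ref{thm:threshold}. Nor do we know what happens to a general 3-manifold at high density, where the argument of \S\ref{sec:exclusion} gives no obstruction.

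\begin{question}
Let $M$ be a compact hyperbolic 3-manifold with nonempty totally geodesic boundary. Is there a density less than a half at which a random group virtually contains $\pi_1(M)$ with overwhelming probability?
\end{question}

\end{document}
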